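\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf On Soliton Scattering in the Klein--Gordon--Particle System via an Equation for the Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

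\begin{document}
\maketitle

\begin{abstract}
An extended relativistic particle coupled to the Klein--Gordon field in $\R^3$ has a six-parameter family of solitons. Imaikin, Komech and Vainberg proved that, under the Wiener condition, a solution starting near this family splits for large times into a soliton and a free wave. We give a short proof which needs no symplectic projection, no modulation equations and no resolvent of the linearized operator. A conservation law keeps the velocity almost constant. The acceleration then solves a Volterra equation close to a convolution equation, which is inverted by the Paley--Wiener theorem. The initial perturbation has to be small only in the energy norm. We obtain the originally stated rates for the fields and for the position. The stated rate $|t|^{-2}$ for the velocity is shown to be false, and we prove the optimal rate $|t|^{-3/2}$.
\end{abstract}

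\section{Introduction}

An accelerated charge emits waves, and the loss of energy drives it towards uniform motion. We study this effect for a real scalar field $\psi$ of mass $m>0$ in $\R^3$ and a particle with position $q$ and momentum $p$:
\begin{equation}\label{sys}
\begin{aligned}
\dot\psi&=\pi, &\qquad \dot\pi&=\Delta\psi-m^2\psi-\rho(x-q),\\
\dot q&=p/\sqrt{1+p^2}, & \dot p&=\int\psi(x,t)\na\rho(x-q)\,dx .
\end{aligned}
\end{equation}
The charge density $\rho$ is real, and we assume that
\begin{equation}\label{ro}
\rho\in H^2(\R^3),\qquad \rho\ \text{is radial and has compact support}.
\end{equation}
Its Fourier transform is then real and even. We impose the Wiener condition
\begin{equation}\label{W}
\hat\rho(k):=(2\pi)^{-3/2}\int e^{-ikx}\rho(x)\,dx\ne0,\qquad k\in\R^3 .
\end{equation}
No smallness of $\rho$ is assumed. For each velocity $|v|<1$ the system has solitons, in which the particle moves uniformly together with a field $(\psi_v,\pi_v)$. Imaikin, Komech and Vainberg \cite{IKV} proved that solutions starting near a soliton behave for $t\to\pm\infty$ like
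\begin{equation}\label{as}
q(t)\sim v_\pm t+a_\pm,\qquad
(\psi,\pi)\sim(\psi_{v_\pm},\pi_{v_\pm})(x-v_\pm t-a_\pm)+W_0(t)\Psi_\pm ,
\end{equation}
where $W_0(t)$ is the free Klein--Gordon group. Our aim is a simpler proof of this theorem.

Three lines of earlier work are relevant.

\medskip\noindent
A. The proof in \cite{IKV} follows the strategy of Soffer and Weinstein \cite{SW} and of Buslaev and Perelman \cite{BP}. It projects the solution symplectically onto the solitary manifold and derives modulation equations. It then studies the resolvent of the linearized operator at zero, at the thresholds and at infinity, and concludes by a bootstrap. The same scheme has been applied to other fields, see \cite{KK,IKV12} and, recently, \cite{Kop}.

\medskip\noindent
B. For \emph{small} $\rho$ there is a direct method, due to Komech, Kunze and Spohn \cite{KKS} and developed in \cite{IKM,IKS}. One subtracts the soliton which has the current position and velocity of the particle, and estimates the difference by an integral inequality. This is the closest predecessor of our proof, and we take the decomposition from it. The method does not give the asymptotics of the position. For $m=0$, orbital stability was derived from the conservation of energy and momentum by Komech and Spohn \cite{KS}.

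\medskip\noindent
C. For a particle in a Bose gas, Fr\"ohlich, Gang and Soffer \cite{FGS}, Egli and Gang \cite{EG}, and Fr\"ohlich and Gang \cite{FG} eliminate the field and study a memory equation for the momentum. Inverting such an equation when its symbol has no zeros is also the usual linear step in Landau damping \cite{MV}.

\medskip
We show that method B works for any $\rho$ satisfying \eqref{ro} and \eqref{W}, if the integral inequality is replaced by the exact equation behind it. The steps are as follows.

\medskip
I. By a conservation law, $\dot q(t)$ stays near a constant $u$ for all times.

II. The acceleration $w=\ddot q$ satisfies a Volterra equation. By I, it is a small perturbation of a convolution equation $M_uw+\Gamma_u*w=f$ with $3\times3$ matrix coefficients. Every soliton has $w=0$, so there are no neutral modes to be projected out.

III. The symbol of this equation is a positive matrix plus a Stieltjes transform of a positive measure. By \eqref{W} it is invertible in the closed right half-plane, and the Paley--Wiener theorem gives $w=\cO(t^{-3/2})$.

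IV. Two integrations by parts in time, the first of which is the balance of momentum, turn this decay into the asymptotics \eqref{as}.

\begin{remarks}\label{rates}
i) Theorem 2.5 of \cite{IKV} (we refer to the arXiv version) states the remainders $\cO(|t|^{-2})$ for the velocity and $\cO(|t|^{-3/2})$ for the position. The proof given there yields $\cO(|t|^{-3/2})$ and $\cO(|t|^{-1})$ respectively, see (11.3) and (11.5) in \cite{IKV}. Steps I--IV give the latter two rates, and the stated rate for the fields.

ii) We also settle the two stated exponents. The one for the position is correct, and we prove it. The one for the velocity is false, and we give a counterexample.
\end{remarks}

Section 2 contains the statements. Steps I--IV occupy Sections 3--5, and the two linear estimates which they use are proved in Section 6. At that point the conclusions reached by the argument of \cite{IKV} are established. Section 7, together with the Appendix, improves the rate for the position. The counterexample is in Section 8.

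\section{Main Results}

\subsection{Existence of Dynamics}

\begin{definition}
Let $\cF=H^1(\R^3)\oplus L^2(\R^3)$ be the space of real fields $(\psi,\pi)$, and let $\cE=\cF\oplus\R^3\oplus\R^3$ be the space of states $Y=(\psi,\pi,q,p)$. The space $\cE_\beta$ consists of the states with finite norm
\[
\|Y\|_{\cE_\beta}=\|(1+|x|)^\beta\psi\|_{H^1}+\|(1+|x|)^\beta\pi\|_{L^2}+|q|+|p| .
\]
\end{definition}

\begin{pro}[\cite{IKM}]
Under \eqref{ro}, each $Y_0\in\cE$ is the initial value of exactly one solution $Y\in C(\R,\cE)$ of \eqref{sys}.
\end{pro}

\subsection{Solitary Manifold and Main Result}

For $|v|<1$ put
\begin{equation}\label{sol}
\hat\psi_v(k)=-\frac{\hat\rho(k)}{k^2+m^2-(kv)^2},\qquad \pi_v=-v\cdot\na\psi_v,\qquad p_v=\frac v{\sqrt{1-v^2}} .
\end{equation}
The soliton states $S_{a,v}=(\psi_v(x-a),\pi_v(x-a),a,p_v)$ belong to every $\cE_\beta$ and form the solitary manifold $\cS$.

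\begin{theorem}\label{main}
Assume \eqref{ro} and \eqref{W}. For every $\bar v<1$ there is $d>0$ with the following property. Let $Y_0\in\cE_\beta$ with $\beta>3/2$, and let
\begin{equation}\label{close}
\|Y_0-S_{a,u}\|_{\cE}\le d\qquad\text{for some } a\in\R^3,\ |u|\le\bar v .
\end{equation}
Then there exist $|v_\pm|<1$, $a_\pm\in\R^3$ and $\Psi_\pm\in\cF$ such that, as $t\to\pm\infty$,
\begin{gather}
\dot q(t)=v_\pm+\cO(|t|^{-3/2}),\qquad q(t)=v_\pm t+a_\pm+\cO(|t|^{-3/2}),\label{qq}\\
\big\|(\psi,\pi)(t)-(\psi_{v_\pm},\pi_{v_\pm})(\cdot-v_\pm t-a_\pm)-W_0(t)\Psi_\pm\big\|_{\cF}=\cO(|t|^{-1/2}).\label{ff}
\end{gather}
\end{theorem}

The hypothesis of \cite{IKV} is that $Y_0$ is close to $\cS$ in $\cE_\beta$. This implies both $Y_0\in\cE_\beta$ and \eqref{close}. There, as here, the required smallness depends on a bound for the speed.

\begin{theorem}\label{sharp}
Assume \eqref{ro} and \eqref{W}, and let $0<|u|<1$ and $\beta>3/2$. Every neighborhood of $S_{0,u}$ in $\cE_\beta$ contains an initial state for which
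\[
\limsup_{t\to+\infty}\,t^{3/2}|\dot q(t)-v_+|>0 .
\]
\end{theorem}

The symmetry $(t,\pi,p)\mapsto(-t,-\pi,-p)$ allows us to consider only $t\ge0$. Since the spaces $\cE_\beta$ decrease with $\beta$, we may assume $3/2<\beta<2$ in the proof of Theorem \ref{main}.

\section{Equation for the Acceleration}

\subsection{Complex Form of the Dynamics}

We write $v=v(t)=\dot q(t)$, $w=\ddot q$, and $\langle b,h\rangle=\int b(k)h(k)\,dk$ without complex conjugation. Put
\[
\om=\sqrt{k^2+m^2},\qquad \Om_v=\om-kv,\qquad g=\frac{k\hat\rho}{\om},\qquad \phi_v=\frac{k\hat\rho}{\Om_v^2},\qquad M_v=\frac{\partial p_v}{\partial v}.
\]
The matrix $M_v$ is symmetric and positive definite, and $\Om_v\ge(1-|v|)\om$. The only critical point of $\Om_v$ is the nondegenerate minimum $k_v=mp_v$, with value $\mu_v=m\sqrt{1-v^2}$. For $\nu>\mu_v$ and $v=(|v|,0,0)$, the level set $\Sigma_\nu=\{\Om_v=\nu\}$ is the ellipsoid
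\begin{equation}\label{ell}
(1-v^2)\Big(k_1-\frac{\nu|v|}{1-v^2}\Big)^2+k_2^2+k_3^2=\frac{\nu^2-\mu_v^2}{1-v^2}.
\end{equation}

Let $\cG$ be the class of smooth functions $b(k)$ with $\om\,\partial^\alpha b\in L^2\cap L^\infty$ for all $\alpha$. It is preserved by differentiation, and by multiplication by functions such as $k/\om$, $1/\om$ and $\om/\Om_v$, which are bounded with all their derivatives. By \eqref{ro}, $\om\hat\rho\in\cG$. Hence all the functions built below from $\hat\rho$, $k$, $\om$ and $\Om_v$ lie in $\cG$ and depend smoothly on $v$.

We represent the field by $A=\om\hat\psi+i\hat\pi$. The map $(\psi,\pi)\mapsto A$ is a real-linear isomorphism of $\cF$ onto the complex space $L^2$, and it takes $W_0(t)$ into $e^{-it\om}$. If $Y_0\in\cE_\beta$, then $A(0)\in H^\beta(\R^3_k)$, because $\om\hat\psi=\om^{-1}(m^2\hat\psi-ik\cdot\widehat{\na\psi})$. For $z=e^{ikq}A$, the system \eqref{sys} and the Parseval identity give
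\begin{equation}\label{z}
\dot z=-i\Om_vz-i\hat\rho,\qquad \dot p=\Im\langle g,z\rangle .
\end{equation}
The first equation is an ordinary differential equation for almost every $k$, which justifies the differentiations below. By \eqref{sol}, a soliton corresponds to the real function $z=-\hat\rho/\Om_v$. Thus the deviation $\zeta=z+\hat\rho/\Om_{v(t)}$ satisfies
\begin{equation}\label{zeta}
\dot\zeta=-i\Om_v\zeta+\phi_v\cdot w,\qquad M_vw=\dot p=\Im\langle g,\zeta\rangle,\qquad \zeta(0)\in H^\beta .
\end{equation}

\subsection{Bound for the Velocity}

The next lemma is the energy--momentum argument, cf.\ \cite{KS}.

\begin{lemma}\label{orb}
If \eqref{close} holds and $d$ is small, then $|v(t)-u|\le C(\bar v)d$ for all $t$.
\end{lemma}

\begin{proof}
Let $\Lambda(p)=\sqrt{1+p^2}-up-\sqrt{1-u^2}$ and $z_u=z+\hat\rho/\Om_u$. By \eqref{z},
$\dot z_u=-i\Om_vz_u+i\hat\rho\,k\cdot(u-v)/\Om_u$. Therefore
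\[
\frac d{dt}\,\frac12\int\frac{\Om_u}{\om}|z_u|^2dk=(u-v)\cdot\dot p=-\frac d{dt}\Lambda(p).
\]
The function $\Lambda$ has positive definite Hessian and attains its minimum $0$ at $p_u$. The conserved sum $\Lambda(p)+\frac12\int\Om_u\om^{-1}|z_u|^2dk$ is at most $Cd^2$ at $t=0$. Hence $\Lambda(p(t))\le Cd^2$, and $|v(t)-u|\le|p(t)-p_u|\le Cd$.
\end{proof}

\subsection{Elimination of the Field}

Put $\Phi(t,s)=(t-s)\om-k\cdot(q(t)-q(s))$. The first equation of \eqref{zeta} gives
\begin{equation}\label{duh}
\zeta(t)=e^{-i\Phi(t,0)}\zeta(0)+\int_0^te^{-i\Phi(t,s)}\phi_{v(s)}\cdot w(s)\,ds .
\end{equation}
Inserting this in the second equation, we obtain
\begin{equation}\label{vol}
M_{v(t)}w(t)+\int_0^tK(t,s)w(s)\,ds=f(t),
\end{equation}
where
\[
K(t,s)=\int g\otimes\phi_{v(s)}\,\sin\Phi(t,s)\,dk,\qquad f(t)=\Im\langle g,e^{-i\Phi(t,0)}\zeta(0)\rangle .
\]
For uniform motion with velocity $u$, the kernel is $\Gamma_u(t-s)$, where
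\[
\Gamma_u(t)=\int g\otimes\phi_u\,\sin(t\Om_u)\,dk,\qquad t\ge0 .
\]
Functions defined for $t\ge0$ are extended by zero to $t<0$, and $*$ denotes convolution on $\R$.

\section{Decay of the Acceleration}

We use two linear facts, which are proved in Section 6.

\begin{lemma}\label{disp}
Let $3/2<\beta<2$ and $|u|\le\tilde v<1$. Then
\[
|\langle b,e^{-it\Om_u}h\rangle|\le C(\beta,\tilde v)(1+|t|)^{-3/2}\|b\|_{H^2}\|h\|_{H^\beta},\qquad t\in\R .
\]
\end{lemma}

\begin{lemma}\label{inv}
For each $|u|<1$ there is a matrix function $R_u\in L^1(0,\infty)$ such that every locally bounded solution of $M_uy+\Gamma_u*y=F$ on $[0,\infty)$ is given by $y=M_u^{-1}F+R_u*F$.
\end{lemma}

Note that $\Phi(t,s)=(t-s)\Om_{u'}$, where $u'$ is the mean velocity on $[s,t]$. So, whenever $\sup|v|<1$, Lemma \ref{disp} gives
\begin{equation}\label{Kf}
|K(t,s)|+|\Gamma_u(t-s)|\le C(1+t-s)^{-3/2},\qquad |f(t)|\le C(1+t)^{-3/2}\|\zeta(0)\|_{H^\beta}.
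\end{equation}

\begin{pro}\label{acc}
For each $|u|<1$ there are positive constants $\delta(u)$, $T_0$ and $C$ such that, if $|v(t)-u|\le\delta(u)$ for all $t\ge0$, then
\begin{equation}\label{wf}
\sup_{t\ge0}\,(T+t)^{3/2}|w(t)|\le C\sup_{t\ge0}\,(T+t)^{3/2}|f(t)|,\qquad T\ge T_0 .
\end{equation}
\end{pro}

\begin{proof}
Let $|v-u|\le\delta\le(1-|u|)/2$. Put $\theta(t)=(T+t)^{3/2}$ and $y=\theta w$. Equation \eqref{vol} becomes
\begin{equation}\label{froz}
M_uy+\Gamma_u*y=\theta f+(M_u-M_{v(t)})y+\int_0^tD(t,s)y(s)\,ds,
\end{equation}
where $D(t,s)=\Gamma_u(t-s)-K(t,s)\theta(t)/\theta(s)$. Write $\tau=t-s$ and take $1\le L\le T$.

For $\tau\ge L$ we use \eqref{Kf} and $\theta(t)/\theta(s)\le2+2\tau^{3/2}(T+s)^{-3/2}$. They give
\[
|D(t,s)|\le C\tau^{-3/2}+C(T+s)^{-3/2}.
\]
For $\tau\le L$ we have $|\theta(t)/\theta(s)-1|\le CL/T$. Also $|K(t,s)-\Gamma_u(\tau)|\le CL\delta$, since $|\Phi(t,s)-\tau\Om_u|\le|k|L\delta$ and $\|\phi_{v(s)}-\phi_u\|_{L^2}\le C\delta$. Altogether, for all $t\ge0$,
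\[
|M_u-M_{v(t)}|+\int_0^t|D(t,s)|\,ds\le\kappa:=C\big(L^{-1/2}+T^{-1/2}+L^2/T+L^2\delta\big).
\]
Let $C_u=|M_u^{-1}|+\|R_u\|_{L^1}$. Choose first $L$, and then $T_0$ and $\delta$, so that $C_u\kappa\le1/2$ for $T\ge T_0$. Lemma \ref{inv}, applied to \eqref{froz}, gives for every finite $t_1$
\[
\sup_{[0,t_1]}|y|\le C_u\sup|\theta f|+\tfrac12\sup_{[0,t_1]}|y| .
\]
This proves \eqref{wf}.
\end{proof}

Now cover the ball $|u|\le\bar v$ by finitely many balls with centers $u_j$ and radii $\delta(u_j)/2$. By Lemma \ref{orb}, if $d$ is small, the velocity of any solution in Theorem \ref{main} stays within $\delta(u_j)$ of one $u_j$. Hence \eqref{wf} and \eqref{Kf} give the first of the bounds
\begin{equation}\label{dec}
|w(t)|\le C(1+t)^{-3/2},\qquad |\langle b,\zeta(t)\rangle|\le C(1+t)^{-3/2}\|b\|_{H^2}.
\end{equation}
The second follows from the first, \eqref{duh}, Lemma \ref{disp} and the inequality
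\begin{equation}\label{conv}
\int_0^t(1+t-s)^{-3/2}(1+s)^{-3/2}ds\le C(1+t)^{-3/2}.
\end{equation}
From now on the constants may depend on the solution, except in Sections 6 and 8.

\section{Soliton Asymptotics}

\noindent{\bf The particle.}
By \eqref{dec}, the limit $v_+=\lim v(t)$ exists, and $|v_+|<1$. Introduce the total momentum of a soliton and its derivative,
\[
\cP(v)=p_v+\frac12\int\frac{k\hat\rho^2}{\om\Om_v^2}\,dk,\qquad
\cP'(v)=M_v+\int\frac{k\otimes k\,\hat\rho^2}{\om\Om_v^3}\,dk>0 ,
\]
and the three vectors
\[
\ell=\langle g/\Om_v,\Re\zeta\rangle,\qquad n=-\langle g/\Om_v^2,\Im\zeta\rangle,\qquad
I=\int\frac k\om\,(\phi_v\cdot w)\Re\zeta\,dk .
\]
By \eqref{dec}, $\ell$ and $n$ are $\cO(t^{-3/2})$, and $I=\cO(t^{-3})$. According to \eqref{zeta},
\[
\Re\dot\zeta=\Om_v\Im\zeta+\phi_v\cdot w,\qquad \Im\dot\zeta=-\Om_v\Re\zeta .
\]
Differentiating $\ell$ and $n$, and using $\langle g,\Im\zeta\rangle=M_vw$, we find
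\begin{equation}\label{ln}
\dot\ell=\cP'(v)w+I,\qquad \dot n=\ell-2\langle g\,(k\cdot w)/\Om_v^3,\Im\zeta\rangle=\ell+\cO(t^{-3}).
\end{equation}
Integration of the first identity gives
\[
\cP(v(t))-\cP(v_+)=\ell(t)+J(t),\qquad J(t):=\int_t^\infty I(s)\,ds=\cO(t^{-2}).
\]
The matrix $N=\cP'(v_+)$ is invertible and $v(t)\to v_+$. Therefore
\begin{equation}\label{v}
v(t)=v_++\cO(t^{-3/2}).
\end{equation}
Now Taylor's formula and \eqref{ln} give $N(v-v_+)=\dot n+J+\cO(t^{-3})$. Integrating once more, we obtain $a_+\in\R^3$ such that
\begin{equation}\label{Q}
Q(t):=q(t)-v_+t-a_+=-N^{-1}\int_t^\infty J(s)\,ds+\cO(t^{-3/2})=\cO(t^{-1}).
\end{equation}

\noindent{\bf The fields.}
Here we argue as in \cite{IKS,IKV}. By \eqref{duh},
\[
e^{it\om-ikq(t)}\zeta(t)=e^{-ikq(0)}\zeta(0)+\int_0^te^{is\om-ikq(s)}\phi_{v(s)}\cdot w(s)\,ds .
\]
The integrand is $\cO(s^{-3/2})$ in $L^2$, so the right hand side equals $A_++\cO(t^{-1/2})$ for some $A_+\in L^2$. Since $A=e^{-ikq}(\zeta-\hat\rho/\Om_v)$, the relations \eqref{v} and \eqref{Q} give, in $L^2$,
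\[
A(t)=-e^{-ik(v_+t+a_+)}\hat\rho/\Om_{v_+}+e^{-it\om}A_++\cO(t^{-1/2}).
\]
This is \eqref{ff}. Thus Theorem \ref{main} is proved, except that the remainder for the position is so far $\cO(t^{-1})$.

\section{Free Waves and the Frozen Equation}

\begin{proof}[Proof of Lemma \ref{disp}]
This is a standard estimate. We may assume $|t|\ge1$. Take $\vartheta\in C_0^\infty(\R^3)$ equal to $1$ where $|k|/\om\le(1+\tilde v)/2$.

The Hessian of $\om$ is nondegenerate, so stationary phase \cite[Ch.~VIII, \S3, Theorem 1]{St} gives
\[
\sup_x\Big|\int e^{-it\om+ikx}\vartheta(k)\,dk\Big|\le C|t|^{-3/2}.
\]
Since $\beta>3/2$, the functions $b$ and $h$ are Fourier transforms of integrable functions. Hence so is $bh$, with $L^1$ norm at most $C\|b\|_{H^2}\|h\|_{H^\beta}$. This gives the required bound for $\langle\vartheta b,e^{-it\Om_u}h\rangle$.

On the support of $1-\vartheta$ we have $|\na\Om_u|\ge(1-\tilde v)/2$, and all derivatives of $\na\Om_u$ are bounded. Therefore
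\[
|\langle(1-\vartheta)b,e^{-it\Om_u}h\rangle|\le C|t|^{-s}\|b\|_{H^2}\|h\|_{H^s}
\]
for $s=0$, and for $s=2$ by two integrations by parts. Interpolation gives the case $s=\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inv}]
The Paley--Wiener theorem \cite[Ch.~2, Theorem 4.1]{GLS} states the following. Let $\gamma\in L^1(0,\infty)$ be a matrix function with Laplace transform $\tilde\gamma$, and let $\det(1+\tilde\gamma(\lambda))\ne0$ for $\Re\lambda\ge0$. Then there is $r\in L^1(0,\infty)$ with $r+r*\gamma=r+\gamma*r=\gamma$. In particular, $y+\gamma*y=F$ implies $y=F-r*F$.

We apply this to $\gamma=M_u^{-1}\Gamma_u$, which is integrable by Lemma \ref{disp}. It suffices to show that, for each $\xi\in\mathbb C^3\setminus\{0\}$, the continuous function
\[
H(\lambda)=\bar\xi\cdot\big(M_u+\tilde\Gamma_u(\lambda)\big)\xi,\qquad \Re\lambda\ge0,
\]
has no zeros. The Laplace transform of $\sin\nu t$ is $\nu/(\nu^2+\lambda^2)$. So for $\Re\lambda>0$ the coarea formula gives
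\[
H(\lambda)=\bar\xi\cdot M_u\xi+\int_{\mu_u}^\infty\frac{\sigma(\nu)\,d\nu}{\nu^2+\lambda^2},\qquad
\sigma(\nu)=\int_{\Sigma_\nu}\frac{|k\cdot\xi|^2\hat\rho^2}{\nu\,\om\,|\na\Om_u|}\,dS .
\]
The function $\sigma$ is integrable and continuous on $(\mu_u,\infty)$, and it is strictly positive by \eqref{W} and \eqref{ell}. There are three cases.

i) If $\lambda^2\notin\R$, then $\Im H(\lambda)\ne0$.

ii) If $\lambda^2>-\mu_u^2$, then $H(\lambda)\ge\bar\xi\cdot M_u\xi>0$. By continuity this holds also for $\lambda^2=-\mu_u^2$.

iii) If $\lambda=i\tau$ with $|\tau|>\mu_u$, the Plemelj formula gives $\Im H(\lambda)=-\pi\sigma(|\tau|)/(2\tau)\ne0$.
\end{proof}

The Wiener condition enters case iii) in the same way as in \cite[Section 15]{IKV}.

\section{Refined Asymptotics of the Position}

By \eqref{Q}, the second relation in \eqref{qq} will follow from
\begin{equation}\label{J}
J(t)=\cO(t^{-5/2}).
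\end{equation}
The idea is that the slow decay $t^{-3/2}$ is carried by waves which travel with the particle, and these exert no radiation pressure to leading order.

In this section and in the Appendix, $\Om,\phi,\mu,M,\Gamma,R$ refer to the velocity $v_+$, and $L^1$ means $L^1(\R_t)$. The threshold frequencies $\pm\mu$ are removed by convolution with the finite measure
\[
\chi=\delta_0-\tfrac12(1+\mu^2)e^{-|t|}\,dt,\qquad \chi*e^{-it\nu}=\frac{\nu^2-\mu^2}{\nu^2+1}\,e^{-it\nu}.
\]
We need one more property of free waves, proved in the Appendix.

\begin{lemma}\label{thr}
Let $b\in\cG$, $h\in H^\beta$ and $s\ge0$. Put $U(t)=\langle b,e^{-i(t-s)\Om}h\rangle$ for $t\ge s$, and $U(t)=0$ for $t<s$.

\noindent i) If $b=b'\cdot\na\Om$ with $b'\in\cG^3$, then $\|tU\|_{L^1}\le C(b')(1+s)\|h\|_{H^\beta}$.

\noindent ii) For any $b\in\cG$, we have $\|\chi*(tU)\|_{L^1}\le C(b)(1+s)\|h\|_{H^\beta}$.
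\end{lemma}

\begin{proof}[Proof of \eqref{J}]
{\it Step i)} We pass to the uniformly moving frame by setting $\eta=e^{-ikQ}\zeta$. By \eqref{zeta},
\[
\dot\eta=-i\Om\eta+\phi\cdot w+e,\qquad e:=(e^{-ikQ}\phi_v-\phi)\cdot w .
\]
By \eqref{dec}, \eqref{v} and \eqref{Q},
\begin{equation}\label{err}
\|e(t)\|_{H^2}=\cO(t^{-5/2}),\qquad \langle b,\zeta-\eta\rangle=\cO(t^{-5/2})\quad\text{for } b\in\cG .
\end{equation}
Write $\eta=\eta_1+\eta_2$, where
\[
\eta_1=e^{-it\Om}\eta(0)+\int_0^te^{-i(t-s)\Om}e(s)\,ds,\qquad \eta_2=\int_0^te^{-i(t-s)\Om}\phi\cdot w(s)\,ds .
\]
Since $\int_0^\infty(1+s)\|e(s)\|_{H^\beta}ds<\infty$, Lemma \ref{thr} and Minkowski's inequality give
\begin{equation}\label{eta1}
t\langle\phi\,\partial_j\Om,\eta_1\rangle\in L^1,\qquad \chi*\big(t\langle g,\eta_1\rangle\big)\in L^1 .
\end{equation}

{\it Step ii)} From $\na\Om=k/\om-v_+$ we get $\Om/\om=1-v_+^2-v_+\cdot\na\Om$. Hence
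\[
\frac k\om=B\na\Om+c\,\frac\Om\om,\qquad c=\frac{v_+}{1-v_+^2},\qquad B=1+c\otimes v_+ .
\]
We insert this in the definition of $I$. Using \eqref{v} and \eqref{err}, we obtain
\[
I=B\,(I_1,I_2,I_3)+c\,(w\cdot\ell)+\cO(t^{-4}),\qquad I_j:=w\cdot\Re\langle\phi\,\partial_j\Om,\eta\rangle .
\]
By \eqref{ln}, $Nw=\dot\ell+\cO(t^{-3})$. As $N$ is symmetric, $w\cdot\ell=\frac12\frac d{dt}(\ell\cdot N^{-1}\ell)+\cO(t^{-9/2})$, so this term contributes $\cO(t^{-3})$ to $J$. The part of $I_j$ which contains $\eta_1$ contributes $\cO(t^{-5/2})$, by \eqref{dec} and the first relation in \eqref{eta1}. It remains to estimate the contribution of $\eta_2$, which is
\[
J_2(t)=\int_t^\infty\!\!\int_0^sw(s)\cdot G(s-r)w(r)\,dr\,ds,\qquad
G(t):=\int\phi\otimes\phi\;\partial_j\Om\,\cos(t\Om)\,dk,\quad t\in\R .
\]
The matrix $G$ is symmetric and even in $t$. Integration by parts gives
\[
tG(t)=-\int\partial_j(\phi\otimes\phi)\sin(t\Om)\,dk,
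\]
so $|G(t)|\le C(1+|t|)^{-5/2}$ by Lemma \ref{disp}. By symmetry,
\[
2J_2(t)=\int_t^\infty w\cdot(G*w)\,ds+\int_t^\infty\!\!\int_0^tw(s)\cdot G(s-r)w(r)\,dr\,ds .
\]
The last term is $\cO(t^{-3})$: bound $w(s)$ by $Ct^{-3/2}$, integrate in $s$, and use \eqref{conv}. Therefore \eqref{J} will follow from
\begin{equation}\label{Gw}
t\,(G*w)\in L^1 .
\end{equation}

{\it Step iii)} We show that $\chi*(tw)\in L^1$. By \eqref{zeta}, \eqref{v} and \eqref{err},
\[
Mw+\Gamma*w=F,\qquad F=\Im\langle g,\eta_1\rangle+\cO\big((1+t)^{-5/2}\big).
\]
Multiplication by $t$ gives $M(tw)+\Gamma*(tw)=tF-(t\Gamma)*w$, where all terms are bounded. We solve for $tw$ by Lemma \ref{inv} and convolve with $\chi$:
\[
\chi*(tw)=M^{-1}F_1+R*F_1,\qquad F_1:=\chi*(tF)-\big(\chi*(t\Gamma)\big)*w .
\]
Here $\chi*(tF)\in L^1$ by \eqref{eta1}, and $\chi*(t\Gamma)\in L^1$ by Lemma \ref{thr} ii). So $F_1\in L^1$, and the claim follows.

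{\it Step iv)} Since $\Om\ge\mu$, the Fourier transform of $G$ vanishes on $(-\mu,\mu)$, and by continuity also at $\pm\mu$. Hence the two expressions
\[
G_0(t):=\frac1\mu\int_t^\infty\sin(\mu(s-t))\,G(s)\,ds=-\frac1\mu\int_{-\infty}^t\sin(\mu(s-t))\,G(s)\,ds
\]
agree, and $G_0=\cO(|t|^{-3/2})$ at both ends. We have $G_0''+\mu^2G_0=G$. Taking Fourier transforms, we see that $G=G_1*\chi$ with $G_1=G-(1+\mu^2)G_0\in L^1$. Thus
\[
t\,(G*w)=(tG)*w+G_1*\chi*(tw)\in L^1 .
\]
This proves \eqref{Gw} and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Optimality of the Velocity Rate}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $h\in C_0^\infty(\R^3)$ equal to $1$ near $k_u$, and take the initial state with
\[
q(0)=0,\qquad p(0)=p_u,\qquad \zeta(0)=\ve e^{-iT\om}h,\qquad T\ge T_0 .
\]
For fixed $T$, it tends to $S_{0,u}$ in every $\cE_\beta$ as $\ve\to0$. For small $\ve>0$, Theorem \ref{main} and Proposition \ref{acc} apply. By Lemma \ref{orb}, $v_+$ is then close to $u$, and $h(k_{v_+})=1$. The positive constants $c$ and $C$ below do not depend on $T$ or $\ve$.

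{\it Step i)} We have
\[
f(t)=\ve\Im\langle g,e^{-i(T+t)\om+ikq(t)}h\rangle .
\]
Lemma \ref{disp}, with the velocity $q(t)/(T+t)$, gives $|f(t)|\le C\ve(T+t)^{-3/2}$. Hence, by \eqref{wf},
\begin{equation}\label{up}
\|w\|_{L^1}\le C\ve T^{-1/2}.
\end{equation}
On the other hand, $f$ is the imaginary part of an oscillatory integral with phase $-t\Om_{v_+}$. Its amplitude $\ve gh\,e^{-iT\om+ik(a_++Q(t))}$ converges in $C_0^\infty$ as $t\to\infty$. Since $g(k_{v_+})=v_+\hat\rho(k_{v_+})$, stationary phase \cite[Ch.~VIII, \S2]{St} gives
\[
t^{3/2}f(t)=\ve\,(2\pi)^{3/2}\big(\det\om''(k_{v_+})\big)^{-1/2}\hat\rho(k_{v_+})\,v_+\sin(\varphi-\mu_{v_+}t)+o(1)
\]
with a real constant $\varphi$. By \eqref{W} and $u\ne0$,
\begin{equation}\label{low}
\limsup_{t\to\infty}t^{3/2}|f(t)|\ge c\,\ve .
\end{equation}

{\it Step ii)} Suppose that $v-v_+=o(t^{-3/2})$, so that $p-p_{v_+}=o(t^{-3/2})$. By \eqref{zeta} and \eqref{dec}, $\ddot p=-\langle\Om_vg,\Re\zeta\rangle=\cO(t^{-3/2})$. For every $\tau>0$,
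\[
|\dot p(t)|\le\tau^{-1}|p(t+\tau)-p(t)|+\tau\max_{[t,t+\tau]}|\ddot p| .
\]
Letting $t\to\infty$ and then $\tau\to0$, we find that $\dot p$, and therefore $w$, is $o(t^{-3/2})$. Now split the integral in \eqref{vol} at $s=t/2$. By \eqref{Kf}, the part with $s\ge t/2$ is $o(t^{-3/2})$, and the other part is at most $Ct^{-3/2}\|w\|_{L^1}$. Thus \eqref{low} and \eqref{up} imply $c\le CT^{-1/2}$. This is a contradiction if $T$ was chosen large enough.
\end{proof}

\appendix
\section{Appendix: Integrability of Free Waves in Time}

We prove Lemma \ref{thr}. From $\Om/\om=1-v_+^2-v_+\cdot\na\Om$ and $m^2/\om^2=1-|v_++\na\Om|^2$ we get
\begin{equation}\label{id}
\Om^2-\mu^2=\om^2\big[(1-v_+^2)|\na\Om|^2+(v_+\cdot\na\Om)^2\big]\le\om^2|\na\Om|^2 .
\end{equation}

{\it Step i)} For integrable $X(k)$ we have the Kato smoothing estimate (cf.\ \cite{Kato})
\begin{equation}\label{kato}
\Big\|\int e^{-it\Om}X\,dk\Big\|_{L^2(\R_t)}\le C\big\|\om|\na\Om|^{1/2}X\big\|_{L^2}.
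\end{equation}
Indeed, the integral is the Fourier transform of $\nu\mapsto\int_{\Sigma_\nu}X|\na\Om|^{-1}dS$. By \eqref{ell}, the area of $\Sigma_\nu$ is $C(\nu^2-\mu^2)$. So \eqref{id} and the Cauchy--Schwarz inequality bound the squared modulus of this function by $C\int_{\Sigma_\nu}\om^2|X|^2dS$. The Plancherel and coarea formulas give \eqref{kato}.

{\it Step ii)} Let $b\in\cG$ and $\sigma=\beta-1\in(1/2,1)$. We claim that
\begin{equation}\label{L1}
\|\langle b,e^{-it\Om}h\rangle\|_{L^1}\le C(b)\|h\|_{H^\sigma}.
\end{equation}
A dyadic partition of unity in the variable $\na\Om$ gives $b=\sum_{j\ge-1}b_j$. Here $b_j$ is supported in $E_j=\{2^{-j-1}\le|\na\Om|\le2^{-j+1}\}$, and $|b_j|+2^{-j}|\na b_j|\le C/\om$. For large $j$, the volume of $E_j$ is at most $C2^{-3j}$. Hence the H\"older and Sobolev inequalities give $\|h\|_{L^2(E_j)}\le C2^{-js}\|h\|_{H^s}$ for $s=0,\sigma,1$ and all $j$.

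Put $U_j=\langle b_j,e^{-it\Om}h\rangle$. Then $tU_j=-i\int e^{-it\Om}\operatorname{div}(b_jh\na\Om/|\na\Om|^2)\,dk$, and \eqref{kato} yields
\[
\|U_j\|_{L^2}\le C2^{-j(s+1/2)}\|h\|_{H^s},\qquad \|tU_j\|_{L^2}\le C2^{j/2}\|h\|_{H^1}.
\]
Interpolating between the first bound with $s=0$ and the second, we get
$\||t|^\sigma U_j\|_{L^2}\le C2^{j(\sigma-1/2)}\|h\|_{H^\sigma}$. Applying the Cauchy--Schwarz inequality on $|t|\le4^j$ and on $|t|\ge4^j$, we obtain
\[
\|U_j\|_{L^1}\le C2^j\|U_j\|_{L^2}+C4^{j(1/2-\sigma)}\||t|^\sigma U_j\|_{L^2}\le C2^{j(1/2-\sigma)}\|h\|_{H^\sigma}.
\]
Summation in $j$ proves \eqref{L1}.

{\it Step iii)} By Lemma \ref{disp}, $\|U\|_{L^1}\le C\|h\|_{H^\beta}$. Writing $t=(t-s)+s$, we reduce Lemma \ref{thr} to the case $s=0$. Let $V(t)=\langle b,e^{-it\Om}h\rangle$ for all $t\in\R$.

If $b=b'\cdot\na\Om$, then $tV=-i\int e^{-it\Om}\operatorname{div}(b'h)\,dk$. Since $h,\na h\in H^\sigma$, the bound \eqref{L1} gives $\|tV\|_{L^1}\le C\|h\|_{H^\beta}$. This proves i).

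For general $b$, the function $\chi*V$ has the same form as $V$, with $b$ replaced by $b\,(\Om^2-\mu^2)/(\Om^2+1)$. By \eqref{id}, this product equals $b'\cdot\na\Om$ with $b'\in\cG^3$. Hence
\[
\chi*(tV)=t(\chi*V)-(t\chi)*V
\]
has $L^1$ norm at most $C\|h\|_{H^\beta}$. Finally, $|tV|\le C\|h\|_{H^\beta}$ by Lemma \ref{disp}. So $\chi*(tU)$ differs from $1_{t\ge0}\,\big(\chi*(tV)\big)$ by at most $Ce^{-|t|}\|h\|_{H^\beta}$. This proves ii). \qed

\end{document}
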